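# A Bernstein–von Mises Theorem for Image Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary of an object in a noisy image is a non-regular parameter: the likelihood is discontinuous and local asymptotic normality fails. We prove that its posterior distribution is nevertheless asymptotically Gaussian. For an undersmoothed series prior with $J$ local basis functions, the posterior, centred at its mean and multiplied by $n/\sqrt J$, converges to Gaussian white noise. The error of the posterior mean has the same limit, so credible intervals for the volume are asymptotically exact. We also prove that the uniform credible band of Li and Ghosal has asymptotically exact coverage, with width within any prescribed power of $n$ of the minimax rate. In the plane the results hold for B-spline and wavelet priors. In higher dimensions they hold for smooth priors built from a partition of unity with thin overlaps. The proofs treat the posterior as a Gibbs measure in a random environment and show that its correlations decay exponentially.

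## 1. Introduction

An outline estimated from a noisy image is of limited use without a statement of its uncertainty. In the standard model one observes locations $X_i$ in a $d$-dimensional frame and intensities $Y_i$, $i=1,\dots,n$, with

$$Y_i\sim f_\xi\ \text{ if }X_i\in\Gamma,\qquad Y_i\sim f_\rho\ \text{ if }X_i\notin\Gamma. \tag{1.1}$$

The target is the boundary $\gamma$ of $\Gamma$. If $\gamma$ is $\alpha$-smooth, the minimax rate is $n^{-\alpha/(\alpha+d-1)}$ for the volume of the symmetric difference, with an extra logarithmic factor in the uniform norm [13, 15].

Li and Ghosal [14] showed that series and Gaussian process priors attain this rate up to logarithms. A main motive for their approach is joint inference, and they report a variable-width uniform credible band, whose frequentist coverage they leave unproved. They also ask whether $(\xi,\rho)$ satisfies a semiparametric Bernstein–von Mises theorem. Later work on the model has concerned rates [12, 22]. Frequentist bands exist for a regular planar grid [3]. They are conservative, and their width is of order $n^{-1/2}$ up to a logarithm.

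Credible sets are usually justified by a Bernstein–von Mises theorem. Its standard infinite-dimensional versions [5, 6] rest on local asymptotic normality, which fails in (1.1). Even for a finite-dimensional parameter, a jump in the likelihood typically gives the posterior a random, non-Gaussian limiting shape [7, 9, 11]. Smoothing the jump restores normality but shifts the target [17].

The closest earlier result is due to Reiß and Schmidt-Hieber [19]. For the support boundary of a Poisson process, they prove a Bernstein–von Mises theorem for the integral of the boundary when the prior and the truth are both piecewise constant. They also show that coverage can be lost for a linear boundary. For a smooth prior the coefficients interact through the discontinuous likelihood, and the explicit posterior calculations of that setting are unavailable.

This paper has three main contributions.

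The first is a nonparametric Bernstein–von Mises theorem for the boundary (Theorem 3.3). To our knowledge it is the first with a smooth prior in a model of this type. It gives exact inference for the volume at a faster rate than that of the boundary itself. Some undersmoothing is necessary (Theorem 3.5).

The second is that the band of [14] is an honest and asymptotically exact confidence band of nearly minimax width (Theorem 3.6). For our priors we also answer their question about $(\xi,\rho)$ (Theorem 3.7).

The third is the method. We approximate the posterior by a Gibbs measure in a Poisson environment and prove that its correlations decay exponentially. Normality then comes from averaging many weakly dependent non-Gaussian errors. The decoupling uses bond variables in the manner of Edwards and Sokal [8], and the cluster exchange of [4, 21]; see [1] for its use with random fields. Posterior and sampling variances are matched by Pitman's identity [18, 20], a relative of the Nishimori identities [16]. That identity needs the truth to lie in the span of the basis. Locality lets us use it although the distance between the true and approximating data laws does not tend to zero.

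Section 2 sets up the model and Section 3 states the results. Section 4 describes the Gibbs measure. Section 5 contains the proofs, and Section 6 two facts about shifting the data.

## 2. Model and notations

Let $d\ge2$, $D=d-1$ and $T=[-1/2,1/2]^d$. Let $\mathbb S$ be the unit sphere, with surface measure $\sigma$. A continuous $\gamma:\mathbb S\to\mathbb R$ defines the region $\Gamma_\gamma=\{r\omega\in T:0\le r\le\gamma(\omega)\}$. The $X_i$ are independent and uniform on $T$, which is the completely random design of [14].

The noise densities $f_\xi(y)=\exp\{\xi^\top U(y)-\Psi(\xi)\}$ form a minimal exponential family with open natural parameter space $\Theta$ and Fisher information $\mathcal I(\xi)$. This covers Bernoulli, Gaussian, Poisson and exponential noise. The true values $\xi_0\ne\rho_0$ are fixed and unknown. Put $L=\log(f_{\xi_0}/f_{\rho_0})$.

Fix $0<r_-<r_+<1/2$ and $R_0\ge1$. The true boundary belongs to

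$$\mathcal C=\{\gamma:\ \|\gamma\|_{C^\alpha}\le R_0,\ r_-\le\gamma\le r_+\}.$$

It is denoted by $\gamma_0$, and its region by $\Gamma_0$. We let $\gamma_0$ change with $n$, so our limits are uniform over $\mathcal C$.

We write $\Pi_n$ for the posterior, and $\hat\gamma(\omega)$ and $\hat s(\omega)$ for the posterior mean and standard deviation of $\gamma(\omega)$. The Sobolev space of order $-\nu$ on $\mathbb S$ is $\mathbb H^{-\nu}$. White noise $\mathbb W_\kappa$ is the centred Gaussian linear process with $\mathrm E\,\mathbb W_\kappa(\psi)^2=\int\psi^2\kappa\,d\sigma$. Constants $c,C>0$ may change from line to line and do not depend on $n$ or $\gamma_0$. We abbreviate "with probability tending to one" to whp.

## 3. Posterior limits and coverage

### 3.1. Series priors with local bases

Let $J=J_n\to\infty$, $h=J^{-1/D}$ and $\gamma=\gamma_\beta=\sum_{j\le J}\beta_jB_j$, with continuous $B_j$. The $\beta_j$ are i.i.d., with a density that is Lipschitz and positive on $[a_-,a_+]$ and zero elsewhere. Independently, $(\xi,\rho)$ has a bounded prior density with compact support in $\Theta^2$, which is continuous and positive at $(\xi_0,\rho_0)$. For some $C_0\ge1$ we assume the following.

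- **(L1)** There are centres $z_j\in\mathbb S$, at most $C_0$ of them in any cap of radius $h$, such that $|B_j|\le C_0$ and $B_j=0$ outside the cap $\Omega_j$ with centre $z_j$ and radius $C_0h$.
- **(L2)** $|\beta_j|\le C_0J\int_{\Omega_j}|\gamma_\beta|\,d\sigma$ for all $\beta$ and $j$.
- **(L3)** The span contains the constants. For each $\gamma_0\in\mathcal C$ there is $\beta^0\in[a_-+C_0^{-1},a_+-C_0^{-1}]^J$ with $\|\gamma_0-\gamma_{\beta^0}\|_\infty\le C_0h^\alpha$.
- **(L4)** *Only if $d\ge3$.* The indices are split into groups, and members of a group share their centre. The set $\mathcal O$ where functions from two different groups are nonzero satisfies $J\sigma(\mathcal O\cap\Omega_j)\le\varkappa$ for all $j$.

Here $\varkappa>0$ is a sufficiently small constant, depending on $d,C_0,r_-$ and the noise. For $d=2$ the groups are singletons and we put $\mathcal O=\mathbb S$. These assumptions hold throughout.

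**Example 3.1 (Splines and wavelets).** For $d=2$, periodic B-splines of order at least $\max(\alpha,2)$ with quasi-uniform knots satisfy (L1)–(L3) if $a_-<r_-<r_+<a_+$. So do periodized Daubechies scaling functions with enough vanishing moments, normalized to sum to one.

**Example 3.2 (Smoothly glued polynomials).** For any $d$, take a maximal $h'$-separated subset of $\mathbb S$. Smooth the indicators of its Voronoi cells at scale $\varkappa'h'$ to obtain a $C^\infty$ partition of unity $(\chi_g)$. Group $g$ consists of $\chi_g$ times the monomials of degree less than $\alpha$ in tangent coordinates divided by $h'$. Then $h\asymp h'$, and (L2) holds because $\chi_g=1$ on a cap of radius $h'/4$. Taylor's theorem gives (L3) if $a_-<0$ and $a_+>r_+$. Finally $\varkappa=O(\varkappa')$, while $C_0$ does not depend on $\varkappa'$.

### 3.2. General theorem

**Theorem 3.3.** *Suppose that*

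$$J\log n=o(\sqrt n),\qquad n(\log n)^d=o(J^{1/2+\alpha/D}), \tag{3.1}$$

*and let $\nu>D/2$. Every subsequence has a further subsequence, and a function $\kappa:\mathbb S\to[c,C]$, along which:*

*(a) the posterior law of $(n/\sqrt J)(\gamma-\hat\gamma)$ converges weakly in $\mathbb H^{-\nu}$, in probability, to the law of $\mathbb W_\kappa$;*

*(b) $(n/\sqrt J)(\hat\gamma-\gamma_0)$ converges in distribution in $\mathbb H^{-\nu}$ to $\mathbb W_\kappa$.*

*For B-splines with equally spaced knots and fixed $\gamma_0$, the whole sequence converges and $\kappa=\kappa_0/\gamma_0^2$. The constant $\kappa_0>0$ depends only on the order of the splines and the noise.*

Subsequences appear only because a general basis need not have a limiting local pattern. Condition (3.1) can be met whenever $\alpha>3D/2$.

**Corollary 3.4.** *Under (3.1), equal-tailed credible intervals of level $\tau$ for $\mathrm{vol}(\Gamma_\gamma)$ have coverage tending to $\tau$, uniformly over $\mathcal C$, and length of order $\sqrt J/n$. The same holds for $\int\psi\gamma\,d\sigma$, for every nonzero $\psi\in L_2(\sigma)$.*

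The length can be made $n^{-2\alpha/(2\alpha+D)}$ up to logarithms. For a twice differentiable curve this is $n^{-4/5}$, whereas the curve itself has rate $n^{-2/3}$. The dimension $J\asymp(n/\log n)^{D/(\alpha+D)}$, which is used for estimation in [14], does not give valid intervals.

**Theorem 3.5.** *If $J\log n=o(\sqrt n)$ and $J^{1+\alpha/D}=o(n)$, there are boundaries $\gamma_0=\gamma_{0,n}\in\mathcal C$ with $\Pi_n(\mathrm{vol}\,\Gamma_\gamma\ge\mathrm{vol}\,\Gamma_0)\to0$ in probability. Equal-tailed intervals then have coverage tending to zero.*

### 3.3. Uniform credible bands

Let $\hat q_\tau$ be the posterior $\tau$-quantile of $\|(\gamma-\hat\gamma)/\hat s\|_\infty$. The band of [14] is $\hat\gamma\pm\hat q_\tau\hat s$. We use one more condition.

- **(N)** The whole line through $\xi_0$ and $\rho_0$ lies in $\Theta$.

It holds for Bernoulli and Poisson noise, and for Gaussian noise whose two true variances are equal.

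**Theorem 3.6.** *Assume (N) and $n^{D/(\alpha+D)+\epsilon}\le J\le n^{1/2-\epsilon}$ for some $\epsilon>0$. For every $\tau\in(0,1)$,*

$$\sup_{\gamma_0\in\mathcal C}\Big|\mathrm P_{\gamma_0}\big(|\gamma_0-\hat\gamma|\le\hat q_\tau\hat s\text{ on }\mathbb S\big)-\tau\Big|\to0 .$$

*For every $a>0$, whp $\hat q_\tau\|\hat s\|_\infty\le Jn^{a-1}$.*

So for every $\alpha>D$ and small $\epsilon$, the uninflated band is exact with width $n^{-\alpha/(\alpha+D)+\epsilon+o(1)}$.

### 3.4. The intensity parameters

Let $\varphi=(\xi,\rho)$. Let $\hat\varphi^\circ$ be its maximum likelihood estimator when $\Gamma_0$ is known, and put $\mathcal I^\circ=\mathrm{diag}\{\mathrm{vol}(\Gamma_0)\mathcal I(\xi_0),(1-\mathrm{vol}(\Gamma_0))\mathcal I(\rho_0)\}$.

**Theorem 3.7.** *If $J\log n=o(\sqrt n)$ and $n=O(J^{1+\alpha/D})$, the total variation distance between the posterior of $(\varphi,\gamma)$ and $N(\hat\varphi^\circ,(n\mathcal I^\circ)^{-1})\otimes\Pi_n(\gamma\in\cdot)$ tends to zero in probability.*

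**Remark 3.8.** The choice of $J$ is deterministic and uses a lower bound on the smoothness. We do not treat the Fourier and Gaussian process priors of [14], or the jittered design. We do not know whether (L4) is necessary. Coverage for the volume remains open in the range of $J$ between Theorem 3.5 and (3.1).

## 4. The posterior as a random Gibbs measure

From now on, distances on $\mathbb S$ are measured in units of $h$, an index $j$ is identified with $z_j$, and $\bar\sigma=J\sigma$. Let $Q_1,\dots,Q_J$ be the Voronoi cells of the centres, with ties broken arbitrarily, so that some may be empty. The caps cover $\mathbb S$, hence $Q_k\subset\Omega_k$.

For a set $I$ of indices, let $I^+$ be the set of indices within distance $2C_0$ of $I$. Each $k^+=\{k\}^+$ has at most $\Delta=\Delta(d,C_0)$ elements. Only the $B_j$ with $j\in k^+$ can be nonzero on $Q_k$, and $\Omega_j\subset\bigcup_{k\in j^+}Q_k$. For $\theta\in\mathbb R^J$ write $v_\theta=\sum\theta_jB_j$ and $|\theta|_I=\sum_{j\in I}|\theta_j|$. Define $\mathbf e$ by $v_{\mathbf e}=1$. Its coordinates are bounded by (L2).

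An *environment* $\eta$ is a Poisson process of points $(\omega,u)\in\mathbb S\times\mathbb R$ with intensity $\lambda(\omega,u)\,\bar\sigma(d\omega)\,du$. Each point has an independent mark $y$, with density $f_{\xi_0}$ if $u\le b(\omega)$ and $f_{\rho_0}$ otherwise. We call $b$ the offset, and always require

$$(r_-/2)^D\le\lambda\le1,\qquad \int_{Q_k}|b|\,d\bar\sigma\le1\ \text{ for all }k. \tag{4.1}$$

The Gibbs measure $\mu$ on $\mathbb R^J$ has Lebesgue density proportional to $e^{H(\theta)}$, where

$$H(\theta)=\sum_{(\omega,u,y)\in\eta}L(y)\big[1\{u\le v_\theta(\omega)\}-1\{u\le0\}\big].$$

We write $\langle\cdot\rangle$ for expectation under $\mu$ and its powers, $m=\langle\theta\rangle$, and $s(\omega)^2=\mathrm{Var}_\mu\,v_\theta(\omega)$. The symbols $\mathrm P$ and $\mathrm E$ refer to the joint law of $\eta$ and draws from $\mu$. Put $\iota_n=J\log n/\sqrt n$.

**Lemma 4.1 (Reduction).** *Let $\iota_n\to0$ and $\beta^0\in[a_-+c,a_+-c]^J$. Suppose that $b=(n/J)(\gamma_0-\gamma_{\beta^0})$ is bounded uniformly in $n$ and satisfies (4.1). Put $\theta=(n/J)(\beta-\beta^0)$. For every $A>0$ there is $M$, and a coupling of the data with an environment having offset $b$ and intensity $\gamma_{\beta^0}(\omega)^D$, such that whp:*

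*(a) the cube $\mathcal B=\{\|\theta\|_\infty\le M\log n\}$ has mass at least $1-n^{-A}$ under both $\Pi_n$ and $\mu$;*

*(b) on $\mathcal B$, the ratio of their densities is $1+O_P(\iota_n)$ uniformly.*

The constants in the next three lemmas are uniform over environments.

**Lemma 4.2 (Confinement).** *The measure $\mu$ is well defined, and for every set $I$ of indices:*

*(a) the conditional density of $\theta_I$ given the other coordinates is at most*

$$C^{|I|}\exp\Big\{2\sum_{k\in I^+}A_k+C|\theta|_{I^{++}\setminus I}-c|\theta|_I\Big\},$$

*where the $A_k\ge0$ are independent functions of $\eta$ with $\mathrm Ee^{cA_k}\le C$;*

*(b) $\mathrm P(|\theta|_I\ge t)\le Ce^{-ct}$ for $t\ge C|I|$.*

In particular $\mathrm E\langle e^{c|\theta_j|}\rangle\le C$. By Jensen's inequality $\langle\theta_j^4\rangle^{1/4}$ has an exponential tail, so whp

$$\max_j\langle\theta_j^4\rangle^{1/4}\le C\log n. \tag{4.2}$$

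Under $\Pi_n$ we have $\|\theta\|_\infty\le Cn$. Let $\hat\theta$ be the posterior mean. Splitting integrals over $\mathcal B$ and its complement, we can arrange for any $A$ that whp

$$N(\hat\theta-m)\le O_P(\iota_n)\langle N(\theta-m)\rangle+n^{-A},\qquad (n/J)^2\hat s^2=(1+O_P(\iota_n))s^2+O(n^{-A}), \tag{4.3}$$

uniformly in $\omega$ and in seminorms $N\le n\|\cdot\|_\infty$.

Let $\mathrm{Cyl}(I,r)$ be the set of $(\omega,u)$ with $\mathrm{dist}(\omega,I)\le r$ and $|u|\le r$. Let $\mu_I$ be the marginal law of $\theta_I$.

**Lemma 4.3 (Decoupling).** *Let $\eta,\eta'$ be environments, with any dependence between them. There are functions $\pi_j(r)$ of $(\eta,\eta')$, with $\mathrm E\pi_j(r)\le Ce^{-cr}$, such that for all $I,I'$:*

*(a) if $\eta=\eta'$ on $\mathrm{Cyl}(I,r)$, then $\|\mu_I-\mu'_I\|_{TV}\le\sum_{j\in I}\pi_j(r)$;*

*(b) if $\eta=\eta'$ and $\mathrm{dist}(I,I')>r$, then $\|\mu_{I\cup I'}-\mu_I\otimes\mu_{I'}\|_{TV}\le\sum_{j\in I}\pi_j(r)$.*

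Let $\theta^1,\theta^2$ be independent draws from $\mu$, and put $\zeta_j=(\theta^1_j-m_j,\ \theta^2_j-m_j,\ m_j)$.

**Lemma 4.4 (Cumulants).** *(a) Any joint cumulant of coordinates of $\zeta_{j_1},\dots,\zeta_{j_l}$ is at most $C_l\exp(-c_l\,\mathrm{diam}\{j_1,\dots,j_l\})$ in absolute value.*

*(b) Suppose two environments differ on $\mathrm{Cyl}(\{j,k\},r)$ with probability at most $p$. Then their moments of $(\zeta_j,\zeta_k)$ of order $l\in\{1,2\}$ differ by at most $C(e^{-cr}+pr^l)$.*

## 5. Proofs

**Proof of Theorem 3.3.** Take $\beta^0$ from (L3) and $\eta$ from Lemma 4.1. Then $\delta=\|b\|_\infty\le C_0nh^\alpha/J$, so $\sqrt J\,\delta(\log n)^d\to0$ by (3.1). Obtain $\eta^*$ by redrawing the marks between $u=0$ and $u=b(\omega)$, so that its offset is zero. Stars refer to $\eta^*$.

*Step 1: Means and covariances.* Put $c_{jk}=\mathrm E\,\mathrm{Cov}_{\mu^*}(\theta_j,\theta_k)$. By Proposition 6.1, $-m^*$ and $\theta^*-m^*$ have the same law. Hence $\mathrm E\zeta_j^*=0$ and $\mathrm E\zeta^*_j\zeta_k^{*\top}=c_{jk}I_3$.

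The two environments differ on $\mathrm{Cyl}(\{j,k\},r)$ with probability at most $Cr^D\delta$. Lemma 4.4(b) with $r=C\log n$ gives

$$\max_j|\mathrm E\zeta_j|\le C\delta(\log n)^d+C/n=o(J^{-1/2}). \tag{5.1}$$

It also gives $\max_{j,k}|\mathrm{Cov}(\zeta_j,\zeta_k)-c_{jk}I_3|\to0$. Both arrays decay exponentially in $\mathrm{dist}(j,k)$ by Lemma 4.4(a). They are therefore bounded in operator norm, and their difference tends to zero in that norm.

For $\psi\in L_2(\sigma)$ put

$$\psi_j=\int\psi B_j\,d\bar\sigma,\qquad Z_n(\psi)=J^{-1/2}\sum_j\psi_j\zeta_j,\qquad \Sigma_n(\psi)=J^{-1}\sum_{j,k}\psi_j\psi_kc_{jk}.$$

By (L1), $J^{-1}\sum\psi_j^2\le C\|\psi\|_2^2$. Thus

$$\mathrm E|Z_n(\psi)|^2\le C\|\psi\|_2^2,\qquad \mathrm EZ_n(\psi)\to0,\qquad \mathrm{Cov}\,Z_n(\psi)=\Sigma_n(\psi)I_3+o(1). \tag{5.2}$$

*Step 2: The limit covariance.* Let $\psi$ be Lipschitz and $\bar B_j=\int B_j\,d\bar\sigma$. Then $\psi_j=\psi(z_j)\bar B_j+O(h)$, and exponential decay gives

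$$\Sigma_n(\psi)=J^{-1}\sum_j\kappa_{nj}\psi(z_j)^2+O(h),\qquad \kappa_{nj}=\bar B_j\sum_k\bar B_kc_{jk}=O(1).$$

Along a subsequence, the signed measures with mass $\kappa_{nj}/J$ at $z_j$ converge weakly. By (L1) the limit has a bounded density $\kappa$. So $\Sigma_n(\psi)\to\int\psi^2\kappa\,d\sigma$.

To bound $\kappa$ below, colour the indices with boundedly many colours so that the sets $j^+$ of one colour are disjoint. Given the other coordinates, those of one colour are independent under $\mu^*$. By Lemma 4.2, each has conditional density at most $C$ with probability at least $1/2$. Its expected conditional variance is therefore at least $c$. Choosing the best colour gives $\Sigma_n(\psi)\ge cJ^{-1}\sum\psi_j^2$.

Also $\psi=\sum\mathbf e_j\psi(z_j)B_j+O(h)$, so $\|\psi\|_2^2=J^{-1}\sum\mathbf e_j\psi(z_j)\psi_j+O(h)$. By Cauchy–Schwarz and (L1), $\liminf J^{-1}\sum\psi_j^2\ge c\|\psi\|_2^2$. Hence $\kappa\ge c$ almost everywhere.

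*Step 3: Normality.* For Lipschitz $\psi$, Lemma 4.4(a) shows that the cumulants of $Z_n(\psi)$ of order $l\ge3$ are $O(J^{1-l/2})$. So $Z_n(\psi)$ converges to $N(0,V_\psi I_3)$, where $V_\psi=\int\psi^2\kappa\,d\sigma$. By (5.2) this extends to all $\psi\in L_2$.

Write $Z^1,Z^2$ for the first two coordinates. They are i.i.d. given $\eta$, so for real $t$,

$$\mathrm E\big|\langle e^{itZ^1}\rangle-e^{-t^2V_\psi/2}\big|^2=\mathrm Ee^{it(Z^1-Z^2)}-2e^{-t^2V_\psi/2}\,\mathrm E\cos(tZ^1)+e^{-t^2V_\psi}\to0 .$$

Thus the finite-dimensional laws of $\sqrt J\,v_{\theta-m}$ under $\mu$ converge in probability to those of $\mathbb W_\kappa$. The third coordinate gives convergence in distribution for $\sqrt J\,v_m$. By (5.2), spherical harmonics of degree above $l_0$ contribute at most $C\sum_{l>l_0}l^{D-1-2\nu}$ to the expected squared $\mathbb H^{-\nu}$ norm of either field. Both convergences therefore hold in $\mathbb H^{-\nu}$.

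Finally,

$$(n/\sqrt J)(\gamma-\hat\gamma)=\sqrt J\,v_{\theta-\hat\theta},\qquad (n/\sqrt J)(\hat\gamma-\gamma_0)=\sqrt J\,(v_{\hat\theta}-b).$$

We have $\sqrt J\|b\|_\infty\to0$. Lemma 4.1 and (4.3) allow us to replace $\Pi_n$ by $\mu$ and $\hat\theta$ by $m$, both in $\mathbb H^{-\nu}$ and when testing against a given $\psi$. This proves (a) and (b).

*Step 4: Equally spaced knots.* Let $c^{(J)}_{j-k}$ be the value of $c_{jk}$ when $\lambda\equiv1$. For constant $\lambda$, rescaling $u$ gives $c_{jk}=\lambda^{-2}c^{(J)}_{j-k}$.

For $d=2$, the swap in the proof of Lemma 4.3 involves only an arc around the indices concerned. That lemma and Lemma 4.4(b) thus apply to two different values of $J$ once such arcs are identified. So $c_l^{(J)}$ is Cauchy in $J$, with limit $c_l^{(\infty)}$.

On a cylinder of fixed size around $z_j$, the intensity $\gamma_{\beta^0}$ differs from $\gamma_0(z_j)$ by $o(1)$. Lemma 4.4 now gives $\kappa_{nj}=(2\pi)^2\gamma_0(z_j)^{-2}\sum_lc^{(\infty)}_l+o(1)$ uniformly in $j$. Hence $\kappa_0=2\pi\sum_lc^{(\infty)}_l$. ∎

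**Proof of Corollary 3.4.** It suffices to work along the subsequences above. For $\int\psi\gamma\,d\sigma$, Step 3 shows that the posterior quantiles equal $\int\psi\hat\gamma\,d\sigma$ plus $\sqrt J/n$ times the quantiles of $N(0,V_\psi)$, up to $o_P(\sqrt J/n)$. The rescaled error of the centre has the same normal limit, which gives the claim.

On $\mathcal B$,

$$\mathrm{vol}\,\Gamma_\gamma-\mathrm{vol}\,\Gamma_0=\int\gamma_0^D(\gamma-\gamma_0)\,d\sigma+O\big((J\log n/n)^2\big),$$

and the remainder is $o(\sqrt J/n)$. Along a further subsequence, $\gamma_0^D$ converges uniformly to some $\psi>0$. By (5.2) we may replace it by $\psi$. ∎

**Proof of Theorem 3.5.** Let $r_0=(r_-+r_+)/2$ and $\beta^0=r_0\mathbf e$. This vector is admissible in Lemma 4.1 by (L2) and (L3). Choose at least $c_1J$ points at mutual distances at least $4C_0$. Let $b$ be a sum of smooth nonnegative bumps of radius $a<1$ at these points, each with $\bar\sigma$-integral one.

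Then (4.1) holds for every $a$. For fixed $a$ we have $\|(J/n)b\|_{C^\alpha}=O(Jh^{-\alpha}/n)\to0$. So $\gamma_0=r_0+(J/n)b$ eventually lies in $\mathcal C$.

Define $\eta,\eta^*$ as before. They differ on $\mathrm{Cyl}(\{j\},r)$ with probability at most $Cr^{D+1}a^D$. Hence $|\mathrm E\theta_j|\le C(e^{-cr}+r^{D+2}a^D)$, with constants independent of $a$. Choose $r$ and then $a$ so that $\mathrm E\int v_\theta\,d\sigma\le c_1/3$. The variance of this integral is $O(1/J)$ by Lemma 4.4(a), while $\int b\,d\sigma\ge c_1$. On $\mathcal B$,

$$\mathrm{vol}\,\Gamma_\gamma-\mathrm{vol}\,\Gamma_0=(J/n)\Big\{r_0^D\int(v_\theta-b)\,d\sigma+o(1)\Big\}.$$

This is negative whp, and Lemma 4.1 completes the proof. ∎

**Proof of Theorem 3.6.** Take $\eta,\eta^*$ as in the proof of Theorem 3.3. Decrease $\epsilon$ so that $\epsilon<1/2$ and $\|b\|_\infty+\iota_n\le\delta:=n^{-\epsilon}$. For continuous $g$ put

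$$R(g)=\max_\omega|v_m(\omega)-g(\omega)|/s(\omega).$$

Maximizers and minimizers are selected by a fixed measurable rule. Let $r=M'\log n$, with $M'$ so large that $\sum_j\pi_j(r/2)\le n^{-10}$ whp. Let $\mathcal N\subset\mathbb S$ consist of the $\omega$ within distance $r$ of a point having $|u|\le\delta$. This set is the same for both environments. We apply Proposition 6.2, in its notation, three times.

*Step 1: The maximizers avoid $\mathcal N$.* Consider either environment, and let $g$ be its offset or $v_\theta$. Let $E_{k,\pm}$ be the event that the maximizer for $R(g)$ lies in $Q_k\cap\mathcal N$ and $v_m-g$ has sign $\pm$ there. Suppose that $t>0$ and $(\eta\mp t\mathbf e^k,\theta\mp t\mathbf e^k)\in E_{k,\pm}$.

The maximizer for $(\eta,\theta)$ is then within distance $4r$ of $k$. For $g=v_\theta$ this holds because the shift does not change $v_m-g$ or $s$. For fixed $g$, undoing the shift strictly increases the maximum and changes nothing beyond distance $4r$. So at most $Cr^D$ values of $k$ contribute to $\ell$.

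Moreover, $\eta$ has a point within distance $2r$ of $k$ with $|u\mp t|\le\delta$. Such $t$ form a set of measure at most $2\delta N_k$, where $N_k$ counts the points within that distance having $|u|\le1$. These are Poisson variables of mean $O(r^D)$, so $\mathrm E\max_kN_k\le Cr^D$. Hence $\mathrm E\ell\le Cr^{2D}\delta$. Taking $t_0=n^{-\epsilon/4}$, we find that whp the maximizer is outside $\mathcal N$.

*Step 2: For each $a>0$, whp $\min s^*\ge n^{-a}$.* Let $\omega_1$ minimize $s^*$ and put $x=n^{-a}$. Chebyshev's inequality and Proposition 6.1 give

$$\tfrac34\mathrm P(\min s^*\le x)\le\mathrm P\big(|v_{\theta^*-m^*}(\omega_1)|\le2x\big)=\mathrm P\big(|v_{m^*}(\omega_1)|\le2x\big).$$

Let $E_{k,+}$ be the last event intersected with $\{\omega_1\in Q_k\}$, and let $E_{k,-}$ be empty. Shifts leave $\omega_1$ unchanged, so $\ell\le4x$. Take $t_0=n^{-a/2}$.

*Step 3: Coverage for offset zero.* Let $q^*_\tau$ be the $\tau$-quantile of $R^*(v_\theta)$ under $\mu^*$. It is invariant under shifts. Proposition 6.1 gives

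$$\mathrm P(R^*(0)<q^*_\tau)\le\tau\le\mathrm P(R^*(0)\le q_\tau^*).$$

Put $x=n^{-\epsilon/2}$. Let $E_{k,\pm}$ be the event that $|R^*(0)-q^*_\tau|\le2x$, that $\max s^*\le C\log n$, and that the maximizer lies in $Q_k$ with sign $\pm$.

As in Step 1, at most $Cr^D$ values of $k$ contribute to $\ell$. If the shift by $t$ lies in $E_{k,\pm}$ and $t'<t$, then $R^*(0)$ at the shift $t'$ is larger by at least $(t-t')/(C\log n)$. So $\ell\le Cr^Dx\log n$. Taking $t_0=n^{-\epsilon/4}$ and using (4.2), we obtain, for either sign,

$$\mathrm P\big(R^*(0)\le q^*_\tau\pm2x\big)\to\tau. \tag{5.3}$$

*Step 4: Comparison.* Let $I=\{j:\Omega_j\not\subset\mathcal N\}$. The environments agree on $\mathrm{Cyl}(I,r/2)$, so whp $\|\mu_I-\mu_I^*\|_{TV}\le n^{-10}$. With (4.2), this gives $|v_m-v_{m^*}|+|s^2-s^{*2}|\le n^{-2}$ outside $\mathcal N$. It also lets us couple draws so that $v_\theta=v_{\theta^*}$ there whp.

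By Step 1 all four maxima are attained outside $\mathcal N$. By Step 2 with $a=\epsilon/8$, they are whp at most $n^{\epsilon/4}$, and

$$|R(v_\theta)-R^*(v_{\theta^*})|+|R(b)-R^*(0)|\le n^{-3\epsilon/4}.$$

Let $\hat R$ be $R$ with $m$ and $s$ replaced by $\hat\theta$ and $(n/J)\hat s$. At each $\omega$, some $|B_j(\omega)|\ge c$. By Lemma 4.2, whp the conditional density of every $\theta_j$ is at most $n^C$ with $\mu$-probability at least $1/2$. Thus $\min s\ge n^{-C}$ whp. Taking $A$ large in (4.3) gives $|\hat R(g)-R(g)|\le O_P(\iota_n)(1+R(g))$ for all $g$.

By Lemma 4.1, we can therefore couple a posterior draw $\theta$ with $\theta^*$ so that whp

$$|\hat R(v_\theta)-R^*(v_{\theta^*})|\le x,\qquad|\hat R(b)-R^*(0)|\le x .$$

The first bound implies $q^*_{\tau-a}-x\le\hat q_\tau\le q^*_{\tau+a}+x$ whp, for each small $a>0$. The band covers $\gamma_0$ exactly when $\hat R(b)\le\hat q_\tau$. By (5.3), every limit point of the coverage lies in $[\tau-a,\tau+a]$. Let $a\to0$.

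The bound on the width follows from Step 2 and (4.2). ∎

**Proof of Theorem 3.7 and Lemma 4.1.** Steps 1 and 2 use only that $b$ is bounded, which holds in Theorem 3.7 by (L3).

*Step 1: Preliminary contraction.* Put $\epsilon_n^2=J\log n/n$. Consider the parameters within $1/n$ of $(\varphi_0,\beta^0)$ in each coordinate. They have prior mass at least $e^{-CJ\log n}$. Their Kullback–Leibler divergence from the truth, and the second moment of the log-likelihood ratio, are $O(J/n)$. A grid of mesh $1/n$ gives a Hellinger $\epsilon_n$-net of size $e^{CJ\log n}$.

Under these conditions, Theorem 2.1 of [10] and its proof show that whp the posterior mass outside a Hellinger ball of radius $C\epsilon_n$ is at most $e^{-J\log n}$.

For a region $\Gamma$, the squared Hellinger distance is at least a constant times

$$\mathrm{vol}(\Gamma\cap\Gamma_0)|\xi-\xi_0|^2+\mathrm{vol}(\Gamma\setminus\Gamma_0)|\xi-\rho_0|^2+\mathrm{vol}(\Gamma_0\setminus\Gamma)|\rho-\xi_0|^2+\mathrm{vol}(\Gamma^c\cap\Gamma_0^c)|\rho-\rho_0|^2.$$

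On each ray from the origin, one region contains the other. So the first or the last volume is at least $c$. In the first case, within the ball, we obtain successively $\xi\to\xi_0$, then $\mathrm{vol}(\Gamma\setminus\Gamma_0)\le C\epsilon_n^2$, then $\rho\to\rho_0$, then $\mathrm{vol}(\Gamma_0\setminus\Gamma)\le C\epsilon_n^2$. The second case is symmetric.

Since $\gamma_\beta$ is bounded, $\|\gamma_\beta-\gamma_0\|_1\le C\epsilon_n^2$. By (L2), whp the set $\mathcal B_1=\{\|\theta\|_1\le MJ\log n\}$ has posterior mass at least $1-e^{-J\log n}$, for large $M$.

*Step 2: Removing the prior and the intensities.* On $\mathcal B_1$ we have $\|\beta-\beta^0\|_1\le MJ^2\log n/n$. The prior density of $\beta$ is thus constant there up to a factor $1+O(\iota_n)$.

Let $\mathcal L(\varphi,\Gamma)$ be the log-likelihood. For $\theta\in\mathcal B_1$,

$$\big|\mathcal L(\varphi,\Gamma)-\mathcal L(\varphi_0,\Gamma)-\mathcal L(\varphi,\Gamma_0)+\mathcal L(\varphi_0,\Gamma_0)\big|\le C|\varphi-\varphi_0|W_n,$$

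where $W_n=\sup_{\mathcal B_1}\sum_{X_i\in\Gamma\triangle\Gamma_0}(1+|U(Y_i)|)$. Rounding $\beta$ to the grid shows that each $\Gamma\triangle\Gamma_0$ lies in one of $e^{CJ\log n}$ sets of volume at most $C\epsilon_n^2$. A Chernoff bound gives $W_n=O_P(J\log n)$.

Let $\Pi^\circ$ be the posterior of $\varphi$ when $\Gamma_0$ is known. In terms of $t=\sqrt n(\varphi-\varphi_0)$, its log-likelihood ratio lies whp between $t^\top S_n-C|t|^2$ and $t^\top S_n-c|t|^2$, with $S_n=O_P(1)$. Hence $\int e^{|t|}d\Pi^\circ=O_P(1)$, and

$$\int\big(e^{C|\varphi-\varphi_0|W_n}-1\big)\,d\Pi^\circ=O_P(\iota_n).$$

So the joint posterior is within $O_P(\iota_n)$, in total variation, of a product measure with first factor $\Pi^\circ$. The parametric Bernstein–von Mises theorem [23, Theorem 10.1], applied to the pixels inside and outside $\Gamma_0$, proves Theorem 3.7. We also find that on $\mathcal B_1$ the posterior density of $\theta$ is proportional to $e^{\mathcal L(\varphi_0,\Gamma)}$, up to a uniform factor $1+O_P(\iota_n)$.

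*Step 3: Poisson approximation.* All boundaries in $\mathcal B_1$ lie in a shell around $\gamma_{\beta^0}$ of volume $p_n=O(J^2\log n/n)\to0$. The total variation distance between $\mathrm{Bin}(n,p_n)$ and $\mathrm{Poisson}(np_n)$ is at most $p_n$ [2]. So whp the data in the shell coincide with a Poisson process.

For a location $r\omega$ put $u=(n/J)(r-\gamma_{\beta^0}(\omega))$. In these coordinates the process has offset $b$ and intensity $(\gamma_{\beta^0}+Ju/n)^D$. Extend it beyond the shell to an environment $\tilde\eta$. On $\mathcal B_1$, $\mathcal L(\varphi_0,\Gamma)$ equals $\tilde H(\theta)$ plus a constant.

Let $\eta$ have intensity $\gamma_{\beta^0}^D$. On the slab $|u|\le CM\log n$, the squared Hellinger distance between the laws of $\eta$ and $\tilde\eta$ is $O((J\log n)^3/n^2)\to0$. Couple them to agree there whp. Then $H=\tilde H$ on $\mathcal B\subset\mathcal B_1$. For large $M$, Lemma 4.2(b) shows that whp both Gibbs measures give $\mathcal B^c$ mass at most $n^{-A-1}$. Lemma 4.1 follows. ∎

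**Proof of Lemma 4.2.** Let $H_k$ be the part of $H$ coming from the column $Q_k\times\mathbb R$. Outside the region between $u=0$ and $u=b$, each point counted in $H_k(\theta)$ contributes on average minus one of the two Kullback–Leibler divergences between $f_{\xi_0}$ and $f_{\rho_0}$. By (4.1),

$$|\mathrm EH_k(\theta)|\le C|\theta|_{k^+},\qquad \mathrm EH_k(\theta)\le C-c_1\int_{Q_k}|v_\theta|\,d\bar\sigma .$$

Fix $a>0$. For each integer $t\ge1$, cover the set $\{|\theta|_{k^+}\le t\}$, of dimension at most $\Delta$, by $\ell_1$-balls of radius $at$. Their number can be bounded independently of $t$. On the ball with centre $\theta'$, $|H_k(\theta)-H_k(\theta')|$ is at most the sum $W$ of $|L(y)|$ over the points of the column with $|u-v_{\theta'}|\le C_0at$. We have $\mathrm EW\le Cat$.

Both $W$ and $H_k(\theta')$ are compound Poisson sums of intensity $O(t)$, whose jumps have an exponential moment. Each deviates from its mean by more than $at+x$ with probability at most $2e^{-c_a(t+x)}$. Take a union bound over the balls and $t$, with $a$ small. For any given $\epsilon\in(0,1]$, this yields $A_k$ as in the statement, depending only on column $k$, such that for all $\theta$,

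$$-A_k-C|\theta|_{k^+}\le H_k(\theta)\le A_k+\epsilon|\theta|_{k^+}-c_1\int_{Q_k}|v_\theta|\,d\bar\sigma .$$

Only the $H_k$ with $k\in I^+$ depend on $\theta_I$. Put $S=|\theta|_I$, $S'=|\theta|_{I^{++}\setminus I}$ and $A=\sum_{k\in I^+}A_k$. By (L2),

$$S\le C_0\Delta\sum_{k\in I^+}\int_{Q_k}|v_\theta|\,d\bar\sigma .$$

With $c_2=c_1/(2C_0\Delta)$ and $\epsilon\le c_2/\Delta$, we get

$$-A-C(S+S')\le\sum_{k\in I^+}H_k\le A-c_2S+c_2S'.$$

Taking $I$ to be all indices shows that $e^H$ is integrable. Integrating the lower bound over $\theta_I$ bounds the conditional normalizing constant from below, and gives (a).

For a small fixed $a>0$, part (a) yields $\mu(S\ge t,\ S'\le aS)\le C^{|I|}e^{2A-c_2t/4}$. A probability is at most any of its powers with exponent in $(0,1)$. Taking a small power and then expectations gives

$$\mathrm P(S\ge t,\ S'\le aS)\le e^{C|I|-ct}. \tag{5.4}$$

Let $I_0=I$ and $I_{l+1}=I_l^{++}$, so that $|I_l|\le C|I|(1+l)^D$. These sets eventually stop growing. Hence there is a first $l$ with $|\theta|_{I_{l+1}}\le(1+a)|\theta|_{I_l}$. If $S\ge t$, then $|\theta|_{I_l}\ge(1+a)^lt$ for this $l$. By (5.4),

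$$\mathrm P(S\ge t)\le\sum_{l\ge0}\exp\{C|I|(1+l)^D-c(1+a)^lt\}.$$

This proves (b). No constant here depends on $\varkappa$. ∎

**Proof of Lemma 4.3.** *Step 1: Bond variables.* Let $F_k$ be the part of $H_k$ coming from points with $\omega\in\mathcal O$. Then $H^\circ=H-\sum_kF_k$ is a sum of terms that each involve only one group.

Fix a large constant $K$. Let $W_k$ be the sum of $|L(y)|$ over the points with $\omega\in Q_k\cap\mathcal O$ and $|u|\le C_0\Delta K$. If $|\theta_j|\le K$ for all $j\in k^+$, then $|F_k(\theta)|\le W_k$. Therefore

$$w_k^0(\theta)=e^{-W_k}\prod_{j\in k^+}1\{|\theta_j|\le K\},\qquad w_k^1(\theta)=e^{F_k(\theta)}-w_k^0(\theta)$$

are nonnegative. Give $(\theta,o)\in\mathbb R^J\times\{0,1\}^J$ the density proportional to $e^{H^\circ(\theta)}\prod_kw_k^{o_k}(\theta)$. Then $\theta\sim\mu$, and the $o_k$ are independent given $\theta$. If $|\theta_j|\le K$ on $k^+$, then $o_k=0$ with conditional probability at least $e^{-2W_k}$.

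Construct $(\theta',o')$ from $\eta'$ in the same way, independently given $(\eta,\eta')$. Call $k$ *open* if $o_k=1$ or $o_k'=1$. Link two indices if they belong to one group, or both lie in $k^+$ for an open $k$. *Clusters* are the connected components.

*Step 2: Clusters are small.* Suppose the cluster of $j$ reaches beyond distance $r/2$. Then there is a chain of distinct open indices, with steps at most $4C_0$, leading from within $2C_0$ of $j$ to distance at least $r/2-2C_0$. We show that this has probability at most $Ce^{-cr}$.

Let $d\ge3$. There are at most $C^l$ possible initial segments of length $l$, and we may take $l\ge cr-C$. Each open $k$ satisfies one of four conditions: $W_k>0$; $W'_k>0$; some $|\theta_i|>K$ with $i\in k^+$; or some $|\theta_i'|>K$ with $i\in k^+$. One of them holds for at least $l/4$ members of the segment.

For the first two conditions, this has probability at most $2^l(CK\varkappa)^{l/4}$, by (L4) and independence of the columns. For the last two it has probability at most $Ce^{-cKl}$, by Lemma 4.2(b) applied to the neighbours of the segment. Choose $K$ large and then $\varkappa$ small. The union bound over segments is then at most $Ce^{-cl}$.

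Let $d=2$. On one side of $j$, each of $l\ge cr-C$ consecutive arcs of length $5C_0$ must contain an open index. Call an arc *good* if each of its indices $k$ has $W_k,W_k'\le K'$ and $|\theta_i|,|\theta'_i|\le K$ for $i\in k^+$.

For large $K$ and then large $K'$, Lemma 4.2(b) and independence of the columns show that at least $l/2$ arcs are good, except with probability $Ce^{-cl}$. Given $(\eta,\eta',\theta,\theta')$, the good arcs are independently free of open indices, each with probability at least $e^{-CK'}$. The claim follows.

Let $G_j$ be the event that the cluster of $j$ stays within distance $r/2$ of $j$, and that $|\theta_i|,|\theta'_i|\le r/(C_0\Delta)$ for all $i$ within distance $r$ of $j$. Put $\pi_j(r)=\mathrm P(G_j^c\mid\eta,\eta')$ when $r\ge\max(8C_0,C_0\Delta K)$, and $\pi_j(r)=1$ otherwise. The claim and Lemma 4.2(b) give $\mathrm E\pi_j(r)\le Ce^{-cr}$.

*Step 3: The swap.* Fix environments that agree on $\mathrm{Cyl}(I,r)$. Let $\mathcal K$ be the union of the clusters meeting $I$, and let $G=\bigcap_{j\in I}G_j$. Exchange $\theta_i$ with $\theta_i'$ for $i\in\mathcal K$, and $o_k$ with $o_k'$ for $k\in\mathcal K^+$.

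This map leaves the open set, $\mathcal K$ and $G$ unchanged. On each event $\{\mathcal K=\mathcal K_0\}$ it is a permutation of coordinates. On $G$ it preserves the joint density, for the following reasons.

- If $k$ is not open, the product $w_k^0(\theta)\,w_k^{\prime0}(\theta')$ is unchanged by exchanging any coordinates.
- If $k\in\mathcal K^+$ is open, then $k^+\subset\mathcal K$. Its weights depend only on points in the cylinder, so its two factors are simply exchanged.
- The terms of $H^\circ$ for groups in $\mathcal K$ are exchanged for the same reason. All other factors are untouched.

Thus, restricted to $G$, the swap preserves the conditional law and takes $\theta_I$ to $\theta'_I$. This proves (a). In the setting of (b), $\mathcal K$ misses $I'$ on $G$, so the swap takes $(\theta_I,\theta_{I'})$ to $(\theta'_I,\theta_{I'})$. This proves (b). ∎

**Proof of Lemma 4.4.** All moments are bounded by Lemma 4.2. By Hölder's inequality, the total variation bounds of Lemma 4.3 therefore give exponentially small errors for $\mu$-expectations of polynomials, in every $L_p(\mathrm P)$ with $p<\infty$.

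For (a), split the $l$ indices into nonempty sets $I_1,I_2$ at distance $r\ge\mathrm{diam}/l$. Let $X_i$ be a monomial in the coordinates of $\zeta$ on $I_i$. By Lemma 4.3(b),

$$\mathrm E\big|\langle X_1X_2\rangle-\langle X_1\rangle\langle X_2\rangle\big|\le C_le^{-c_lr}.$$

Resample $\eta$ outside $\mathrm{Cyl}(I_i,r/3)$ and apply Lemma 4.3(a). This shows that $\langle X_i\rangle$ is within $C_le^{-c_lr}$, in $L_2$, of a function of the points in that cylinder. The two cylinders are disjoint, so these functions are independent. Hence $|\mathrm EX_1X_2-\mathrm EX_1\,\mathrm EX_2|\le C_le^{-c_lr}$. A joint cumulant is a polynomial in the moments which vanishes when they factorize in this way. This proves (a).

For (b), when the environments agree on the cylinder, Lemma 4.3(a) bounds the contribution by $Ce^{-cr}$. When they do not, truncate the $\mu$-moments at $r^l$. This contributes $Cpr^l$, and the truncation costs $Ce^{-cr}$ because $\langle\theta_j^4\rangle^{1/4}$ has an exponential tail. ∎

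## 6. Shifts of the environment

In this section $\lambda$ depends only on $\omega$. For $t\in\mathbb R^J$, let $\eta+t$ be obtained by moving each point $(\omega,u,y)$ to $(\omega,u+v_t(\omega),y)$. It is Poisson with the same intensity and offset $b+v_t$. Also

$$H^{\eta+t}(\theta)=H^\eta(\theta-t)-H^\eta(-t). \tag{6.1}$$

So the shift translates $\mu$ and $m$ by $t$, and leaves $s$ unchanged. The first proposition is Pitman's identity [18, 20] in our setting.

**Proposition 6.1.** *Let $b=0$. If $\Phi\ge0$ satisfies $\Phi(\eta+t,\theta+t)=\Phi(\eta,\theta)$ for all $t$, then $\mathrm E\langle\Phi(\eta,\theta)\rangle=\mathrm E\,\Phi(\eta,0)$.*

*Proof.* The law of $\eta+\theta$ has density $e^{H(\theta)}$ with respect to that of $\eta$. Let $Z(\eta)=\int e^{H^\eta}d\theta$. By (6.1), $Z(\eta+\theta)=Z(\eta)e^{-H^\eta(-\theta)}$. Therefore

$$\mathrm E\langle\Phi\rangle=\int\mathrm E\,\frac{\Phi(\eta+\theta,\theta)}{Z(\eta+\theta)}\,d\theta=\mathrm E\Big[\Phi(\eta,0)\int\frac{e^{H^\eta(-\theta)}}{Z(\eta)}\,d\theta\Big]=\mathrm E\,\Phi(\eta,0).\qquad∎$$

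Let $r=M'\log n$. Define $\mathbf e^k$ by keeping the coordinates of $\mathbf e$ within distance $3r$ of $k$ and setting the others to zero. Then $v_{\mathbf e^k}$ is bounded, equals one within distance $2r$ of $k$, and vanishes beyond distance $4r$.

**Proposition 6.2.** *Assume (N) and $J=o(n)$. Let $t_0=n^{-a}$ with $a>0$. For events $E_{k,\pm}$ concerning $(\eta,\theta)$, put*

$$\ell=\sum_{k,\pm}\mathrm{Leb}\{0<t\le t_0:\ (\eta\mp t\mathbf e^k,\ \theta\mp t\mathbf e^k)\in E_{k,\pm}\}.$$

*If $\mathrm E\ell\le n^{-a'}t_0$ for some $a'>0$, then $\sum_{k,\pm}\mathrm P(E_{k,\pm})\to0$.*

*Proof.* Consider the law of $(\eta\pm t\mathbf e^k,\theta\pm t\mathbf e^k)$. Its density with respect to that of $(\eta,\theta)$ is a product of factors $e^{L(y)}$ or $e^{-L(y)}$, over the points in a region of measure $O(t_0r^D)=o(1)$. By (N), for each fixed $p\ge2$ this density has $L_p$ norm at most 2 when $n$ is large.

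Let $x$ be the probability that $(\eta\mp t\mathbf e^k,\theta\mp t\mathbf e^k)\in E_{k,\pm}$. Hölder's inequality gives

$$\mathrm P(E_{k,\pm})\le2x^{1-1/p}\le2n^{2/p}x+2/n .$$

Average over $t\in(0,t_0]$ and sum over $k$ and the signs. The total is at most $2n^{2/p}\,\mathrm E\ell/t_0+4J/n$. Choose $p>2/a'$. ∎

## References

1. Aizenman, M., Harel, M. and Peled, R. (2020). Exponential decay of correlations in the 2D random field Ising model. *J. Stat. Phys.* **180**.
2. Barbour, A. D. and Hall, P. (1984). On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* **95**.
3. Bengs, V., Eulert, M. and Holzmann, H. (2019). Asymptotic confidence sets for the jump curve in bivariate regression problems. arXiv:1903.09859.
4. van den Berg, J. and Maes, C. (1994). Disagreement percolation in the study of Markov fields. *Ann. Probab.* **22**.
5. Castillo, I. (2012). A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* **152**.
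6. Castillo, I. and Nickl, R. (2013). Nonparametric Bernstein–von Mises theorems in Gaussian white noise. *Ann. Statist.* **41**.
7. Chernozhukov, V. and Hong, H. (2004). Likelihood estimation and inference in a class of nonregular econometric models. *Econometrica* **72**.
8. Edwards, R. G. and Sokal, A. D. (1988). Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm. *Phys. Rev. D* **38**.
9. Ghosal, S., Ghosh, J. K. and Samanta, T. (1995). On convergence of posterior distributions. *Ann. Statist.* **23**.
10. Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28**.
11. Ibragimov, I. A. and Has'minskii, R. Z. (1981). *Statistical Estimation: Asymptotic Theory.* Springer.
12. Kim, K. and Ohn, I. (2026). Rate-optimal neural boundary detection from unlabeled noisy images. arXiv:2606.00715.
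13. Korostelev, A. P. and Tsybakov, A. B. (1993). *Minimax Theory of Image Reconstruction.* Springer.
14. Li, M. and Ghosal, S. (2017). Bayesian detection of image boundaries. *Ann. Statist.* **45**, 2190–2217.
15. Mammen, E. and Tsybakov, A. B. (1995). Asymptotical minimax recovery of sets with smooth boundaries. *Ann. Statist.* **23**.
16. Nishimori, H. (1981). Internal energy, specific heat and correlation function of the bond-random Ising model. *Progr. Theoret. Phys.* **66**.
17. Ohnishi, Y. and Li, F. (2026). Bayesian change-plane regression. arXiv:2604.23851.
18. Pitman, E. J. G. (1939). The estimation of the location and scale parameters of a continuous population of any given form. *Biometrika* **30**.
19. Reiß, M. and Schmidt-Hieber, J. (2020). Nonparametric Bayesian analysis of the compound Poisson prior for support boundary recovery. *Ann. Statist.* **48**.
20. Severini, T. A., Mukerjee, R. and Ghosh, M. (2002). On an exact probability matching property of right-invariant priors. *Biometrika* **89**, 952–957.
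21. Sheffield, S. (2005). Random surfaces. *Astérisque* **304**.
22. Syring, N. and Martin, R. (2020). Robust and rate-optimal Gibbs posterior inference on the boundary of a noisy image. *Ann. Statist.* **48**, 1498–1513.
23. van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.
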